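\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\beta^*}
\newcommand{\bh}{\widehat\beta}
\newcommand{\wh}{\widehat w}
\newcommand{\Vh}{\widehat V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}

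\title{Semidefinite masks attain the block diagonal oracle risk without signal strength conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parameter indexed by the pairs of $d$ variables is block diagonal up to permutations if it vanishes on all pairs separated by some unknown partition. We ask whether a polynomial time estimator can be as accurate as an oracle that knows the partition, with no assumption on the signal. We show that one semidefinite program matches the risk of the best of all partitions, with leading constant one, up to an additive term of order $d^{3/2}$ times the noise variance. The inequality holds for every target, block diagonal or not, in sequence models and in covariance estimation. Thus ignorance of the blocks is asymptotically free once they have many more than $\sqrt d$ nodes. We extend the method to general convex losses, and attain the oracle loss to first order in linear and logistic regression with unknown design covariance. Under planted clique hypotheses, the exponent $3/2$ cannot be improved, and for blocks polynomially smaller than $\sqrt d$ no polynomial time estimator improves on the rate of entrywise thresholding.
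\end{abstract}

\tableofcontents

\section{Introduction}

The reason to model structured sparsity is that a structured support should be cheaper to learn than an arbitrary one. Block diagonal sparsity is a basic example. Here the entries of $\beta\in\R^D$, $D=\binom d2$, are the edge weights of a graph on $d$ nodes with several connected components. The entries may be covariances, or regression coefficients of pairwise features.

The natural benchmark is the \emph{block oracle}, which is told the components and fits only the $s$ edges inside them. With unit noise variance its squared error is $s$. Entrywise methods pay about $2s\log(D/s)$ in the worst case, which for $K$ equal blocks is $2\log K$ times as much. A search over all partitions can remove this factor, but takes exponential time.

Carmichael \cite{car} proposed a general purpose alternative, the folded concave Laplacian spectral penalty, and showed that two steps of a majorization algorithm return the block oracle. That guarantee needs an exactly block diagonal target, a good initializer and a large Laplacian spectral gap. For complete blocks of $q$ nodes and a thresholded initializer, it asks that the entries exceed the noise level by a factor of order $\sqrt{q\log d}$, at which point thresholding already succeeds. The discussion in \cite{car} raises the problems of showing an advantage over entrywise methods and of handling approximately block diagonal targets. Behind both lies one question. \emph{When can a tractable estimator do as well as the block oracle, whatever the signal?}

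\subsection{Contributions and outline}

We answer this question by estimating a fractional support, which we call a \emph{mask}, and never rounding it to a partition. Section \ref{s:method} defines the procedures and Section \ref{s:theory} gives their general properties. The main results are as follows.

\begin{enumerate}
\item \textbf{A sharp oracle inequality over all partitions} (Section \ref{s:shrink}). If each entry is observed with noise level $\sigma^2/n$, then one semidefinite program with no tuning parameter satisfies, for every $\bs\in\R^D$,
\[
\E\nm{\bh-\bs}^2\le\min_{\text{partitions}}\{\text{risk of the block oracle}\}+C\frac{\sigma^2d^{3/2}}{n}.
\]
The same holds for Gaussian covariance matrices when $n\ge\sqrt d$.

\item \textbf{Regression} (Section \ref{s:reg}). In linear and logistic regression, the quantity $s\log(eD/s)$ that governs the error and sample size of entrywise methods is replaced by
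\[
\psi(s):=s\log\big(e+d^{3/2}/s\big).
\]
If $d^{3/2}\ll s\ll n$, a polynomial time estimator attains $1+\eta$ times the oracle loss, for any fixed $\eta>0$.

\item \textbf{A matching computational limit} (Section \ref{s:hard}). Under planted clique hypotheses, the threshold $s\approx d^{3/2}$ has the best possible exponent.
\end{enumerate}

For the Gaussian sequence model with blocks of at most $d^\alpha$ nodes, $0<\alpha<1$, the best worst case risk, in units of the oracle risk, is therefore as follows. The middle row is new, and its lower bound is conditional.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $\alpha<1/2$ & $\alpha>1/2$\\ \hline
Entrywise estimators & order $\log d$ & order $\log d$\\
Polynomial time estimators & order $\log d$ & $1+o(1)$\\
All estimators & $1+o(1)$ & $1+o(1)$\\ \hline
\end{tabular}
\end{center}
Proofs are given in the appendices.

\subsection{Related literature}

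The guarantees of \cite{car,tan,broto} rest on identifying the blocks, and so need a signal condition. The closest result without one is the oracle inequality of Devijver and Gallopin \cite{dg} for Gaussian densities in Hellinger loss. It competes with the partitions obtained by thresholding the sample covariance matrix, and it has a logarithmic factor and an unspecified leading constant. Exponential weighting \cite{lb} competes with all partitions, with constant one, but sums over them. We know of no earlier polynomial time estimator that comes within a constant factor of the block oracle, uniformly over the signal, when the number of blocks diverges.

Our masks form the feasible set of the semidefinite relaxation of correlation clustering \cite{cgw}, which was studied under noise by Mathieu and Schudy \cite{ms}. Gu\'edon and Vershynin \cite{gv} used Grothendieck's inequality to analyze such programs for community detection, and we borrow that step. Planted partition and variable clustering models \cite{cx,bunea} assume separated clusters, and a computational barrier at block size $\sqrt d$ is familiar there. Unbiased risk estimation has been used to tune covariance tapers when the ordering of the variables is known \cite{lz}.

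Our algorithm for convex losses is related to model based compressed sensing \cite{bcdh,his}, which needs exact or multiplicatively approximate projections onto the model. We use instead a variational norm of the type studied in \cite{mmp}. Our reduction uses the entrywise change of measure of \cite{mw,hwx,bbh}. Other borrowed arguments are credited where they appear.

\subsection{Network constructions and notation}

As in \cite{car}, $\A(x)$ is the symmetric $d\times d$ matrix with zero diagonal whose upper triangle is $x\in\R^D$. A \emph{block support} is the set of pairs that lie within the blocks of some partition of $[d]$, and $\mathfrak S$ is the family of all block supports. A vector is \emph{$s$-block diagonal} if it vanishes outside some $S\in\mathfrak S$ with $|S|\le s$. We always take $1\le s\le D$. Let $\Theta_q$ be the set of vectors whose connected components have at most $q$ nodes. A \emph{cut} is a set $\{(ij):f_i\ne f_j\}$ with $f\in\{\pm1\}^d$.

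Products and powers of vectors are entrywise, and $\circ$ is the entrywise product of matrices. The vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere, $\one$ is the vector of ones, and $\nm\cdot$ is the Euclidean norm. A random vector $\xi$ is \emph{$\tau$ sub-Gaussian} if $\E e^{\ip a\xi}\le e^{\tau^2\nm a^2/2}$ for all $a$. Constants $c,C$ may change between lines, and are absolute unless stated otherwise.

\section{Block diagonal sparsity with semidefinite masks}\label{s:method}

\begin{definition}
The set of masks, and the set of masks of size at most $s$, are
\[
\W=\{w\in[0,1]^D: I+\A(w)\succeq0\},\qquad \W_s=\{w\in\W:\nm w_1\le s\}.
\]
\end{definition}
Every $S\in\mathfrak S$ gives a mask $\one_S$, because $I+\A(\one_S)$ is a direct sum of all-ones matrices. The energy of $\beta$ missed by a mask is $\ip{\one-w}{\beta^2}$. This is half the inner product of $I+\A(w)$ with the Laplacian of the graph with weights $\beta^2$.

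\subsection{The Mallows mask}

Let $Y$ be an unbiased estimate of $\bs$, and let $\Vh\in\R^D$ be an unbiased estimate of its entrywise variances. The block oracle for $S$ is $Y_S$, with risk
\[
R(S):=\E\nm{Y_S-\bs}^2=\nm{\bs_{S^c}}^2+\sum_{e\in S}\operatorname{Var}(Y_e).
\]
Mallows' $C_p$ criterion for $S$ is linear in $\one_S$. We minimize it over all masks and set
\begin{equation}\label{eq:mallows}
\wh\in\argmin_{w\in\W}\ \ip{\one-w}{Y^2}+2\ip w{\Vh},\qquad \bh=\wh\,Y .
\end{equation}

\subsection{An iterative masking algorithm}

Let $\V\subseteq[0,1]^D$ be a compact convex set containing a strictly positive vector. Unless stated otherwise $\V=\W_s$. With the conventions $0/0=0$ and $x/0=\infty$ for $x>0$, put
\[
\Omega(v)^2=\min_{w\in\V}\sum_e\frac{v_e^2}{w_e},\qquad \nm z_*^2=\max_{w\in\V}\ip w{z^2}.
\]
The function $\Omega^2$ is finite, convex, even and homogeneous of degree two, so $\Omega$ is a norm. The definitions and Cauchy--Schwarz give
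\begin{equation}\label{eq:norms}
|\ip zv|\le\nm z_*\Omega(v),\qquad \nm v_*\le\nm v\le\Omega(v),\qquad \Omega(v_S)=\nm{v_S}\ \text{ if }\one_S\in\V .
\end{equation}
The \emph{masking operator} is $\T(u)=\wh u$, where $\wh$ maximizes $\ip w{u^2}$ over $\V$.

Given a convex loss $\ell$, a closed convex set $\mathcal K$ and a constant $\kappa>0$, start from $\beta^{(0)}=0$ and iterate
\begin{equation}\label{eq:alg}
u^{(j)}\in\argmin_{u\in\mathcal K}\ \ell(u)+\frac{\kappa}{72}\,\Omega\big(u-\beta^{(j)}\big)^2,\qquad \beta^{(j+1)}=\T\big(u^{(j)}\big).
\end{equation}
The first step is a weighted ridge problem that is jointly convex in $u$ and the weights. For $\V=\W_s$ all of these are convex programs of polynomial size. We analyze exact solutions; an optimization error simply adds to the corresponding basic inequality.

\section{Oracle properties of semidefinite masks}\label{s:theory}

\subsection{From cuts to masks}

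The main difficulty is the interaction $\ip{\one-w}{\mu\xi}$ between a signal $\mu$ and noise $\xi$. Grothendieck's inequality bounds it in terms of $\nm\mu$, which may be arbitrarily large. We need a bound in terms of the energy that $w$ misses.

\begin{definition}\label{def:regular}
Let $\tau>0$. The pair $(\mu,\xi)$, with $\mu$ deterministic, is \emph{$\tau$-regular} if for every intersection $B$ of one or more cuts and every $t\ge1$,
\[
\Prob\Big(|\ip{\mu_B}\xi|>t\big(\tau\sqrt d\,\nm{\mu_B}+\tau^2d\big)\Big)\le2e^{-td}.
\]
The vector $\xi$ is \emph{$\tau$-light} if $\Prob(|\ip a\xi|>t\tau\sqrt d\,\nm a)\le2e^{-td}$ for all $a\in\R^D$ and $t\ge1$.
\end{definition}
A $\tau$ sub-Gaussian vector is $\sqrt2\tau$-light. If $\xi$ is $\tau$-light, then $(\mu,\xi)$ is $\tau$-regular for every $\mu$.

\begin{lemma}\label{lem:transfer}
If $(\mu,\xi)$ is $\tau$-regular, there is a random variable $\Lambda$ with $\E\Lambda^2\le C$ such that
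\[
|\ip{\one-w}{\mu\xi}|\le\Lambda\Big(\tau\sqrt d\,\ip{\one-w}{\mu^2}^{1/2}+\tau^2d\Big)\qquad\text{for all }w\in\W .
\]
\end{lemma}
The proof writes $\one-w$ as a rapidly converging signed mixture of intersections of cuts, in which the average at each order is at most $\one-w$ entrywise.

\subsection{When a mask competes with the best partition}

Write $\Gamma(z)=\max_{w\in\W}|\ip wz|$.

\begin{theorem}\label{thm:mallows}
Let $Y=\bs+\xi$, where $\E\xi=0$, $\E\nm\xi^2\le\tau^2d^2$, $\E\Vh=\E\xi^2$, and $(\bs,\xi)$ is $\tau$-regular. Then the estimator \eqref{eq:mallows} satisfies
\[
\E\nm{\bh-\bs}^2\le\min_{S\in\mathfrak S}R(S)+C\tau^2d^{3/2}+C\,\E\Gamma(\xi^2-\Vh).
\]
\end{theorem}

With two independent estimates, variance estimates are not needed. The next result allows remainder terms, for use in regression.

\begin{theorem}\label{thm:screen}
Let $Y=\mu+\xi+r$ and $Y'=\mu+\xi'+r'$, where $(\xi,r)$ and $(\xi',r')$ are independent and identically distributed, $\xi$ is $\tau$-light and $\E\nm\xi^2\le\tau^2d^2$. Define the \emph{screening mask} $\wh\in\argmax_{w\in\W_s}\ip w{YY'}$. For $\epsilon\in(0,1)$, with probability at least $1-\epsilon$,
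\[
\ip{\one-\wh}{\mu^2}^{1/2}\le\min_{S\in\mathfrak S,\,|S|\le s}\nm{\mu_{S^c}}+\frac C\epsilon\big(\tau d^{3/4}+\nm r+\nm{r'}\big).
\]
\end{theorem}

\begin{remark}
Suppose $r=0$ and $\mu$ is supported on $S\in\mathfrak S$ with $|S|=s$. The screening mask is no larger than the true support, yet it misses only $O_P(\tau^2d^{3/2})$ of the energy. If also $|\mu_e|\ge\theta$ on $S$, then $\nm{\wh-\one_S}_1\le2\sum_{e\in S}(1-\wh_e)=O_P(\tau^2d^{3/2}/\theta^2)$. So when $s\gg d^{3/2}$, almost all of the pattern can be learned from entries far below the noise level.
\end{remark}

\subsection{When the iterative algorithm converges}

Write $\mathcal E(v)=\ell(\bs+v)-\ell(\bs)-\ip{\nabla\ell(\bs)}v$.

\begin{theorem}\label{thm:alg}
Let $\bs$ be supported on a set $S$ with $\one_S\in\V$. Then
\begin{equation}\label{eq:mask}
\Omega(\T(u)-\bs)\le3\nm{u-\bs}_*\qquad\text{for all }u\in\R^D.
\end{equation}
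Suppose further that $\ell$ is convex and differentiable, $\bs\in\mathcal K$, and
\begin{equation}\label{eq:rsc}
\mathcal E(v)\ge\kappa\nm v^2\quad\text{whenever }\bs+v\in\mathcal K\text{ and }\Omega(v)\le17\nm v .
\end{equation}
Then the iterates \eqref{eq:alg} satisfy $\nm{\beta^{(j)}-\bs}\le2^{-j}\nm\bs+30\nm{\nabla\ell(\bs)}_*/\kappa$.
\end{theorem}

For $\V=\W_s$ we have $\nm v_1\le\sqrt s\,\Omega(v)$. So \eqref{eq:rsc} follows from restricted strong convexity on the cone $\nm v_1\le17\sqrt s\nm v$, the kind of condition used for the Lasso \cite{nrwy}. No initializer is required.

\section{Block diagonal shrinkage}\label{s:shrink}

\subsection{Sequence models}

\begin{theorem}\label{thm:seq}
Let $Y=\bs+\xi$ with $\bs\in\R^D$ arbitrary. Suppose that $\xi$ has independent $\sigma/\sqrt n$ sub-Gaussian entries, or that $\xi$ is centered Gaussian with covariance at most $(\sigma^2/n)I$. Take $\Vh=\E\xi^2$. Then \eqref{eq:mallows} satisfies
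\[
\E\nm{\bh-\bs}^2\le\min_{S\in\mathfrak S}R(S)+C\frac{\sigma^2d^{3/2}}n .
\]
\end{theorem}

The number of blocks, their sizes and their contents are unrestricted. An approximately block diagonal target pays its squared approximation error with constant one. Rectangular matrices are covered by letting the nodes be the rows and columns, and setting $\bs$ and $\xi$ to zero on the unused pairs.

Let us put the bound in context for independent $N(0,\sigma^2/n)$ noise. Suppose $q\ge2$ divides $d$, and put $s=d(q-1)/2$. The minimax risk over $\Theta_q$ is at least $\sigma^2s/n$, since this is the minimax risk when the blocks are known. Theorem \ref{thm:seq} gives
\[
\sup_{\bs\in\Theta_q}\E\nm{\bh-\bs}^2\le\Big(1+\frac{C\sqrt d}q\Big)\frac{\sigma^2s}n .
\]
So one estimator is asymptotically minimax, including the constant, for all such $q\gg\sqrt d$.

In contrast, call an estimator \emph{entrywise} if it is equivariant under permutations of the $D$ coordinates. This includes thresholding, the Lasso and SCAD. Every $s$-sparse vector is a rearrangement of an element of $\Theta_q$. Hence the worst case risk of an entrywise estimator on $\Theta_q$ is at least the sparse minimax risk, which is $(2+o(1))\sigma^2s\log(D/s)/n$ as $s/D\to0$ \cite{djhs}.

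\subsection{Covariance estimation}

Let $x_1,\dots,x_n$ be independent $N(0,\Sigma)$ vectors in $\R^d$, and let $\widehat\Sigma=n^{-1}\sum_ax_ax_a^T$. Apply \eqref{eq:mallows} to the upper triangle $Y$ of $\widehat\Sigma$, with
\[
\Vh_{(ij)}=\frac1{n(n-1)}\sum_a\big(x_{ai}x_{aj}-\widehat\Sigma_{ij}\big)^2 .
\]
For $w\in\W$ let $\widehat\Sigma(w)=(I+\A(w))\circ\widehat\Sigma$. This matrix is positive semidefinite by the Schur product theorem.

\begin{theorem}\label{thm:cov}
For every $\Sigma$ and every $n\ge2$,
\[
\E\nm{\widehat\Sigma(\wh)-\Sigma}_F^2\le\min_{S\in\mathfrak S}\E\nm{\widehat\Sigma(\one_S)-\Sigma}_F^2+C\op\Sigma^2\Big(\frac{d^{3/2}}n+\frac{d^2}{n^2}\Big).
\]
\end{theorem}

\section{Block sparse regression}\label{s:reg}

We observe independent copies $(x_a,y_a)$, $a\in[n]$, of $(x,y)\in\R^D\times\R$ and use the loss
\[
\ell(\beta)=\frac1n\sum_a\big\{\phi(\ip{x_a}\beta)-y_a\ip{x_a}\beta\big\}.
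\]

\begin{assumption}\label{as:glm}
The vector $\bs$ is supported on some $S^*\in\mathfrak S$ with $|S^*|\le s$. For a known constant $L\ge1$, the vector $x$ is $L$ sub-Gaussian and $\E xx^T\succeq L^{-2}I$. One of the following holds.
\begin{enumerate}
\item Linear regression: $\phi(t)=t^2/2$, $\mathcal K=\R^D$, and $y-\ip x\bs\sim N(0,\sigma^2)$ is independent of $x$.
\item Logistic regression: $\phi(t)=\log(1+e^t)$, $\bs\in\mathcal K=\{\nm\beta\le L\}$, and $y\mid x$ is Bernoulli with mean $\phi'(\ip x\bs)$. Here we put $\sigma=1$.
\end{enumerate}
\end{assumption}
The law of $x$ is otherwise unknown. In this section and its proofs, constants may depend on $L$.

\begin{theorem}\label{thm:rate}
Under Assumption \ref{as:glm} there are constants $\kappa,C>0$ such that, if $n\ge C\psi(s)$, then with probability at least $1-Ce^{-\psi(s)}$ the iterates \eqref{eq:alg} satisfy
\[
\nm{\beta^{(j)}-\bs}\le2^{-j}\nm\bs+C\sigma\sqrt{\psi(s)/n}\qquad\text{for all }j.
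\]
\end{theorem}

For $s\ge d^{3/2}$, both the error and the sample size have the same order as those of the oracle. With $\sigma=0$, the algorithm recovers $\bs$ from $O(s)$ linear measurements.

We next obtain the constant. Let $H=\E[\phi''(\ip x\bs)xx^T]$ and $\nm v_H^2=v^THv$. In linear regression, $\nm{\beta-\bs}_H^2$ is the excess prediction error. The block oracle minimizes $\ell$ over vectors supported on $S^*$.

\begin{theorem}\label{thm:sharp}
Fix $L$ and $\eta>0$, and let $\sigma=1$. There is a polynomial time estimator $\bh$, with input $s$, such that along any sequence of models satisfying Assumption \ref{as:glm} with $s/d^{3/2}\to\infty$ and $n/s\to\infty$,
\[
\Prob\Big(\nm{\bh-\bs}_H^2\le(1+\eta)\frac sn\Big)\to1 .
\]
Along the same sequence, $\nm{\bh^{\mathrm{oracle}}-\bs}_H^2=|S^*|/n+o_P(s/n)$.
\end{theorem}

The estimator, defined in Appendix \ref{a:sharp}, uses a small fraction of the sample to select a support with screening masks. It refits on the remaining observations. The theorem allows $n\ll D$, and even $n\ll s\log(D/s)$.

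\section{Computational limits}\label{s:hard}

In this section $Y=\bs+\xi$, where $\xi$ has independent entries of unit variance. For Gaussian noise, exponential weighting of $M$ projections has risk within $4\log M$ of the best one \cite{lb}. There are at most $d^d$ partitions, so without a time constraint the oracle risk is attainable on $\Theta_q$ once $q\gg\log d$. We show that the range between $\log d$ and $\sqrt d$ contains a computational barrier.

Let $G(N,p,q)$ be an Erd\H os--R\'enyi graph with edge probability $p$ and a clique planted on $q$ uniformly random nodes. Algorithms may be randomized and nonuniform. As in \cite{bbh}, we ignore the rounding of real numbers.

\begin{definition}
For a sequence $p=p_N\le1/2$, hypothesis $\mathrm{PC}(p)$ is the following statement. If $q=N^{\alpha+o(1)}$ with $\alpha\in(0,1/2)$, then every polynomial time algorithm finds the planted clique of $G(N,p,q)$ with probability tending to zero.
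\end{definition}

For constant $p$ this follows from the detection form of the planted clique hypothesis used in \cite{hwx,bbh}. For $p=N^{-o(1)}$ it is a stronger assumption. In that range, enumerating small subcliques takes time $N^{\Theta(\log N/\log(1/p))}$, which is still superpolynomial.

\begin{theorem}\label{thm:hard}
Fix $\alpha\in(0,1/2)$, let $q=\lfloor d^\alpha\rfloor$, and let $\bh$ be any polynomial time estimator.
\begin{enumerate}
\item[(a)] Assume $\mathrm{PC}(p)$ for every constant $p$. Then $\sup\E\nm{\bh-\bs}^2/(dq)\to\infty$. The supremum is over $\bs\in\Theta_q$ and over noise in which each entry is either $N(0,1)$ or uniform on $[-\sqrt3,\sqrt3]$.
\item[(b)] Assume $\mathrm{PC}(p)$ for every $p=N^{-o(1)}$. Then, for $N(0,1)$ noise,
\[
\liminf_{d\to\infty}\ \sup_{\bs\in\Theta_q}\frac{\E\nm{\bh-\bs}^2}{dq\log d}>0 .
\]
\end{enumerate}
\end{theorem}

The noise in (a) satisfies the conditions of Theorem \ref{thm:seq}. Taking $\alpha=1/2-\epsilon$ shows that the remainder $d^{3/2}$ there cannot be replaced by $d^{3/2-\epsilon}$, even if the oracle risk is multiplied by a constant. The rate in (b) is that of entrywise thresholding. Like planted clique itself, the barrier is only quasi-polynomial.

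\begin{proposition}\label{prop:quasi}
Let $2\le k\le q\le d$ and let $\xi$ be $1$ sub-Gaussian. There is a set $\V$ for which $\T$ is computable in time $d^{O(k)}$ and $\sup_{\bs\in\Theta_q}\E\nm{\T(Y)-\bs}^2\le Cdq\,(1+k^{-1}\log d)$.
\end{proposition}

\section{Discussion}

Above $d^{3/2}$ within block parameters, the full statistical benefit of block diagonal structure is available in polynomial time. Polynomially below that size, under the stated hypotheses, its worst case benefit is at most a constant factor.

Our guarantees concern risk. Exact agreement with the oracle, as in \cite{car}, requires the blocks to be identifiable, and our masks need not be partitions. The regression procedures take $s$ as an input. The lower bounds are conditional and are proved only for the sequence model. We have not determined the best constant when $s\asymp d^{3/2}$, and we do not treat multi-arrays.

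\appendix

\section{Proofs for Section \ref{s:theory}}

\subsection{Preliminary results}

Every $w\in\W$ has the form $w_{(ij)}=\ip{\omega_i}{\omega_j}$ for unit vectors $\omega_i$. Grothendieck's inequality \cite[Section 3.5]{ver} states that
\[
\Big|\sum_{i,j}M_{ij}\ip{\omega_i}{\omega_j}\Big|\le2\nm M_{\infty\to1},\qquad\nm M_{\infty\to1}:=\max_{f,g\in\{\pm1\}^d}f^TMg .
\]
Therefore
\begin{equation}\label{eq:groth}
\Gamma(z)\le\nm{\A(z)}_{\infty\to1}=\max_{h\in\mathcal H}\ip hz,
\end{equation}
where $\mathcal H\subseteq[-2,2]^D$ consists of the at most $4^d$ vectors $h_{(ij)}=f_ig_j+f_jg_i$.

\begin{lemma}\label{lem:gamma}
(a) If $z$ has independent centered entries, then $\E\Gamma(z)\le C\sqrt d\,\E\nm z$. (b) If $\xi$ is $\tau$-light and $a$ is deterministic, then $\E\Gamma(a\xi)\le C\tau\sqrt d\,\nm a$.
\end{lemma}
\begin{proof}
For (a), symmetrize in \eqref{eq:groth} and condition on $z$. This leaves a maximum of at most $4^d$ variables, each $2\nm z$ sub-Gaussian. For (b), a union bound gives $\Prob(\Gamma(a\xi)>2t\tau\sqrt d\nm a)\le2\cdot4^de^{-td}$ for $t\ge1$. Integrate over $t\ge3$.
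\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $\mathcal F_k$ be the family of intersections of $2k$ cuts, so $|\mathcal F_k|\le4^{kd}$. Define
\[
\Lambda_0=\sup_{k\ge1}\max_{B\in\mathcal F_k}\frac{|\ip{\mu_B}\xi|}{k(\tau\sqrt d\,\nm{\mu_B}+\tau^2d)} .
\]
For $t\ge3$, regularity gives $\Prob(\Lambda_0>t)\le2\sum_k4^{kd}e^{-tkd}\le3e^{-t}$. Hence $\E\Lambda_0^2\le C$.

Now fix $\xi$ and $w\in\W$. Write $w_e=\cos(\pi p_e)$ with $p_e\in[0,1/2]$. A uniformly random hyperplane through the origin separates $\omega_i$ from $\omega_j$ with probability $p_{(ij)}$ \cite{gw}. Let $B_k\in\mathcal F_k$ be the intersection of the cuts made by $2k$ independent hyperplanes, and write $\E_B$ for expectation over the hyperplanes. Then $\E_B\one_{B_k}=p^{2k}$, so the cosine series gives
\[
\one-w=\sum_{k\ge1}(-1)^{k+1}\frac{\pi^{2k}}{(2k)!}\,\E_B\one_{B_k}.
\]
Moreover $1-w_e=2\sin^2(\pi p_e/2)\ge2p_e^2\ge p_e^{2k}$. By Jensen's inequality, $\E_B\nm{\mu_{B_k}}\le\ip{\one-w}{\mu^2}^{1/2}$. Thus
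\[
|\ip{\one-w}{\mu\xi}|\le\sum_{k\ge1}\frac{\pi^{2k}}{(2k)!}\E_B|\ip{\mu_{B_k}}\xi|
\le\Lambda_0\sum_{k\ge1}\frac{k\pi^{2k}}{(2k)!}\Big(\tau\sqrt d\,\ip{\one-w}{\mu^2}^{1/2}+\tau^2d\Big).
\]
The series converges, so we may take $\Lambda=C\Lambda_0$.
\end{proof}

\subsection{Proofs for main results}

\begin{proof}[Proof of Theorem \ref{thm:mallows}]
Let $F(w)=\ip{\one-w}{(\bs)^2}+\ip w{\xi^2}$. Since $wY-\bs=w\xi-(\one-w)\bs$, convexity of the square gives $\nm{wY-\bs}^2\le F(w)$. Expanding $Y^2$ shows that the objective in \eqref{eq:mallows} equals
\[
\nm\xi^2+F(w)+2\ip{\one-w}{\bs\xi}-2\ip w{\xi^2-\Vh}.
\]
Let $S$ minimize $R$. At $w=\one_S$ the last two terms have mean zero, and $\E F(\one_S)=R(S)$. Compare the objective at $\wh$ and at $\one_S$, and take expectations. By Lemma \ref{lem:transfer} and Cauchy--Schwarz, the finite number $x=\E F(\wh)$ satisfies
\[
x\le R(S)+C\tau\sqrt{dx}+C\tau^2d+2\E\Gamma(\xi^2-\Vh).
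\]
Using $C\tau\sqrt{dx}\le x/(2\sqrt d)+C^2\tau^2d^{3/2}/2$ and rearranging gives
\[
x\le(1+d^{-1/2})\big\{R(S)+C\tau^2d^{3/2}+2\E\Gamma(\xi^2-\Vh)\big\}.
\]
The partition with one block shows that $R(S)\le\E\nm\xi^2\le\tau^2d^2$. So $d^{-1/2}R(S)\le\tau^2d^{3/2}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:screen}]
Let $F(w)=\ip{\one-w}{\mu^2}$ and $\widehat F(w)=\ip{\one-w}{YY'}$. We have
\[
YY'-\mu^2=\mu\xi+\mu\xi'+\mu(r+r')+(\xi+r)\xi'+\xi r'+rr'.
\]
Pair each term with $\one-w$. Lemma \ref{lem:transfer} bounds the first two. By Cauchy--Schwarz, the third contributes at most $F(w)^{1/2}\nm{r+r'}$ and the last at most $\nm r\nm{r'}$.

For the other two, note that $|\ip{\one-w}z|\le2\Gamma(z)$ because $\one\in\W$. Apply Lemma \ref{lem:gamma}(b) conditionally on $(\xi,r)$, and then conditionally on $r'$. By Markov's inequality, with probability at least $1-\epsilon$ both variables $\Lambda$ from Lemma \ref{lem:transfer} are at most $C/\epsilon$, and
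\[
\Gamma((\xi+r)\xi')\le\frac C\epsilon\tau\sqrt d\,\nm{\xi+r},\qquad
\Gamma(\xi r')\le\frac C\epsilon\tau\sqrt d\,\nm{r'},\qquad\nm\xi\le\frac C\epsilon\tau d .
\]
On this event $|\widehat F-F|\le\rho F^{1/2}+\rho^2$ throughout $\W$, where $\rho=(C'/\epsilon)(\tau d^{3/4}+\nm r+\nm{r'})$.

For $\one_S\in\W_s$ we have $\widehat F(\wh)\le\widehat F(\one_S)$. Completing squares gives
\[
\big(F(\wh)^{1/2}-\rho/2\big)^2\le\big(\nm{\mu_{S^c}}+\rho/2\big)^2+2\rho^2 ,
\]
and so $F(\wh)^{1/2}\le\nm{\mu_{S^c}}+3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $z=u-\bs$ and $\T(u)=\wh u$. Since $\ip\wh{u^2}\ge\ip{\one_S}{u^2}$ and $u=z$ outside $S$,
\[
\sum_{e\in S}(1-\wh_e)u_e^2\le\sum_{e\notin S}\wh_ez_e^2\le\nm z_*^2 .
\]
Decompose $\T(u)-\bs=z_S-((\one-\wh)u)_S+(\wh z)_{S^c}$. The first two terms are supported on $S$ and have Euclidean norm at most $\nm z_*$. By \eqref{eq:norms} the same bound holds for their $\Omega$ norms. For the third term, choosing $w=\wh$ in the definition of $\Omega$ gives $\Omega((\wh z)_{S^c})^2\le\ip\wh{z^2}\le\nm z_*^2$. This proves \eqref{eq:mask}.

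Put $\gamma=\kappa/72$, $\lambda=\nm{\nabla\ell(\bs)}_*$, $r_j=\Omega(\beta^{(j)}-\bs)$ and $v=u^{(j)}-\bs$. We have
\[
\mathcal E(v)\ge\kappa\nm v^2-\tfrac\gamma4\Omega(v)^2 .
\]
Indeed, this follows from \eqref{eq:rsc} if $\Omega(v)\le17\nm v$. Otherwise the right side is negative, while $\mathcal E\ge0$ by convexity. The triangle inequality gives $\Omega(u^{(j)}-\beta^{(j)})^2\ge\Omega(v)^2/2-r_j^2$. Comparing the objective in \eqref{eq:alg} at $u^{(j)}$ and at $\bs$ now yields
\[
\kappa\nm v^2\le2\gamma r_j^2+\lambda\Omega(v)-\tfrac\gamma4\Omega(v)^2\le2\gamma r_j^2+\lambda^2/\gamma .
\]
By \eqref{eq:mask}, $r_{j+1}^2\le9\nm v^2\le r_j^2/4+648\lambda^2/\kappa^2$. Since $r_0=\nm\bs$, we obtain $r_j^2\le4^{-j}\nm\bs^2+864\lambda^2/\kappa^2$. Finally, $\nm{\beta^{(j)}-\bs}\le r_j$.
\end{proof}

\section{Proofs for Section \ref{s:shrink}}

We use the Gaussian Hanson--Wright inequality \cite[Section 6.2]{ver}. If $Z\sim N(0,\Psi)$ and $M$ is a fixed matrix, then with probability at least $1-2e^{-t}$,
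\begin{equation}\label{eq:hw}
|Z^TMZ-\E Z^TMZ|\le C\op\Psi\big(\sqrt t\,\nm M_F+t\op M\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Theorem \ref{thm:mallows} applies with $\tau^2=2\sigma^2/n$. It remains to show $\E\Gamma(\xi^2-\E\xi^2)\le C\tau^2d^{3/2}$. For independent entries this follows from Lemma \ref{lem:gamma}(a) and $\E\xi_e^4\le C\tau^4$. For Gaussian noise, apply \eqref{eq:hw} with $M=\operatorname{diag}(h)$ for each $h\in\mathcal H$. Here $\nm M_F\le2d$ and $\op M\le2$. A union bound in \eqref{eq:groth} and integration give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
By scaling, assume $\op\Sigma=1$. Let $\bs$ be the upper triangle of $\Sigma$ and let $W_a=x_ax_a^T-\Sigma$. All the matrices $\widehat\Sigma(w)$ have the same diagonal, so it suffices to apply Theorem \ref{thm:mallows} with $\tau^2=C/n$. The moment conditions there are immediate. For fixed matrices $M_a$, \eqref{eq:hw} gives, with probability at least $1-2e^{-t}$,
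\begin{equation}\label{eq:hw2}
\Big|\sum_a\ip{M_a}{W_a}\Big|\le C\Big(t\sum_a\nm{M_a}_F^2\Big)^{1/2}+Ct\max_a\op{M_a}.
\end{equation}

\emph{Regularity.} Write $D_f=\operatorname{diag}(f)$. Restricting a matrix $M$ to the cut defined by $f$ gives $(M-D_fMD_f)/2$, which has no larger operator norm. Hence $\op{\A(\bs_B)}\le1$ for every intersection $B$ of cuts. Since $\ip{\bs_B}\xi=(2n)^{-1}\sum_a\ip{\A(\bs_B)}{W_a}$, regularity follows from \eqref{eq:hw2} with $td$ in place of $t$.

\emph{The quadratic term.} Expanding the sample variance shows that $n(n-1)\A(\xi^2-\Vh)$ is the off-diagonal part of $U=\sum_{a\ne b}W_a\circ W_b$. The diagonal part of $U$ is the average of $D_fUD_f$ over $f$. So \eqref{eq:groth} gives
\[
n(n-1)\Gamma(\xi^2-\Vh)\le2\nm U_{\infty\to1}.
\]
Let $W_b'$ be independent copies of the $W_b$. The decoupling inequality for norms of $U$-statistics \cite[Theorem 3.1.1]{dlp} gives
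\[
\E\nm U_{\infty\to1}\le C\,\E\Big\|\sum_{a\ne b}W_a\circ W_b'\Big\|_{\infty\to1}
=C\,\E\max_{f,g}\sum_b\ip{D_fT_bD_g}{W_b'},\qquad T_b=\sum_{a\ne b}W_a .
\]
Condition on the first sample, apply \eqref{eq:hw2}, and take a union bound over $f,g$. The last expectation is then at most
\[
C\Big(d\sum_b\E\nm{T_b}_F^2\Big)^{1/2}+Cd\,\E\max_b\op{T_b}.
\]
We have $\E\nm{T_b}_F^2\le2nd^2$. Also $\E\op{\sum_aW_a}\le C(\sqrt{nd}+d)$ \cite[Section 4.7]{ver}, and $\E\max_b\op{W_b}\le1+\E\max_b\nm{x_b}^2\le C(d+\log n)$. Therefore $\E\nm U_{\infty\to1}\le C(nd^{3/2}+d^2)$, as required.
\end{proof}

\section{Proofs for Section \ref{s:reg}}

\subsection{Proof of Theorem \ref{thm:rate}}

\begin{lemma}\label{lem:width}
If $\xi$ is $\tau$ sub-Gaussian, then $\nm\xi_*\le C\tau\sqrt{\psi(s)+t}$ with probability at least $1-2e^{-t}$. In particular $\E\nm\xi_*\le C\tau\sqrt{\psi(s)}$.
\end{lemma}
\begin{proof}
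The norm $\nm\cdot_*$ is the support function of $\{\sqrt w\,a:w\in\W_s,\ \nm a\le1\}$, a subset of the unit ball. Talagrand's comparison inequality \cite[Section 8.6]{ver} therefore gives $\nm\xi_*\le C\tau(\E\nm Z_*+\sqrt t)$ with probability at least $1-2e^{-t}$, where $Z\sim N(0,I_D)$.

To bound $\E\nm Z_*$ we truncate, as in covariance thresholding \cite{dm}. For $\lambda\ge0$ let $z_e=(Z_e^2-\lambda)_+$. Then $\E z_e\le1$ and $\E z_e^2\le16e^{-\lambda/2}$. For $w\in\W_s$,
\[
\ip w{Z^2}\le(\lambda+1)s+\Gamma(z-\E z).
\]
By Lemma \ref{lem:gamma}(a), $\E\nm Z_*^2\le(\lambda+1)s+Cd^{3/2}e^{-\lambda/4}$. Take $\lambda=4\log(e+d^{3/2}/s)$.
\end{proof}

We now verify the conditions of Theorem \ref{thm:alg}.

\emph{The gradient.} In logistic regression, $\nabla\ell(\bs)$ is an average of independent centered vectors, each a bounded multiple of $x_a$. It is therefore $C/\sqrt n$ sub-Gaussian. In linear regression, condition on the vector $\varepsilon$ of errors. The gradient is then $L\nm\varepsilon/n$ sub-Gaussian, and $\nm\varepsilon\le C\sigma\sqrt n$ with probability at least $1-e^{-n}$. In both cases Lemma \ref{lem:width} gives $\nm{\nabla\ell(\bs)}_*\le C\sigma\sqrt{\psi(s)/n}$ with the required probability.

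\emph{Curvature.} We use the small ball method \cite{men}. For a constant $M\ge1$, let $I(x)$ be the indicator of $|\ip x\bs|\le M$ in the logistic case, and let $I(x)=1$ in the linear case. By the Paley--Zygmund inequality and sub-Gaussian tails, we can choose $M$ and $p_0>0$ so that
\begin{equation}\label{eq:small}
\Prob\big(I(x)=1,\ (2L)^{-1}\le|\ip x\theta|\le M\big)\ge p_0\qquad\text{for all unit }\theta .
\end{equation}
Let $\chi:\R\to[0,1]$ be a $C$-Lipschitz function that equals one when $(2L)^{-1}\le|t|\le M$ and vanishes unless $(4L)^{-1}\le|t|\le2M$. In the logistic case, $\bs+v\in\mathcal K$ implies $\nm v\le2L$, and $\phi''$ is bounded away from zero on compact sets. So in both cases Taylor's formula gives, for such $v\neq0$,
\[
\mathcal E(v)\ge c\nm v^2\cdot\frac1n\sum_aI(x_a)\chi(\ip{x_a}\theta),\qquad\theta=v/\nm v .
\]
The average has mean at least $p_0$. Consider its largest deviation from its mean over unit $\theta$ with $\Omega(\theta)\le17$. By symmetrization, contraction and Lemma \ref{lem:width}, this deviation has expectation at most
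\[
C\,\E\Big\|\frac1n\sum_a\epsilon_ax_a\Big\|_*\le C\sqrt{\psi(s)/n}\le p_0/4,
\]
where the $\epsilon_a$ are random signs and $n/\psi(s)$ is large enough. By the bounded differences inequality, the deviation is at most $p_0/2$ with probability at least $1-e^{-cn}$. This proves \eqref{eq:rsc} with a constant $\kappa$, and hence the theorem. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}\label{a:sharp}

Put $\delta^2=s/n$, so $\delta\to0$. By \eqref{eq:small}, $\kappa_1I\preceq H\preceq\kappa_2I$ for constants $0<\kappa_1\le\kappa_2$. For a set of edges $T$, let $b_T$ be the $H$-orthogonal projection of $\bs$ onto the vectors supported on $T$. Put $A(T)=\nm{b_T-\bs}_H^2$. Let $H_T^{-1}$ denote the inverse of the $T\times T$ submatrix of $H$, padded with zeros.

The estimator splits the sample into a bounded number of batches, each of size $m\asymp n$. The \emph{fit} $\bh(T)$ minimizes the loss of one batch over vectors in $2\mathcal K$ supported on $T$. The \emph{score} of $T$ is the negative gradient of the loss of another batch, evaluated at $\bh(T)$. Every fit and score uses fresh batches.

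\begin{lemma}\label{lem:fit}
Let $T$ be any deterministic sequence of sets with $|T|=O(s)$ and $A(T)=O(\delta^2)$.
\begin{enumerate}
\item[(a)] $\nm{\bh(T)-\bs}_H^2=A(T)+|T|/m+o_P(\delta^2)$.
\item[(b)] The fit and the score each have the form $\mu+\xi+r$ of Theorem \ref{thm:screen}, with $\tau=O(n^{-1/2})$ and $\nm r=o_P(\delta)$. For the fit, $\mu=b_T$. For the score, $\mu=H(\bs-b_T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell$ and $\mathcal E$ refer to the batch used for the fit. The vector $\zeta=-\nabla\ell(\bs)$ is centered with covariance $H/m$. We first show
\begin{equation}\label{eq:expand}
\bh(T)=b_T+H_T^{-1}\zeta+o_P(\delta)
\end{equation}
in Euclidean norm.

Let $\mathcal U$ be the span of $\bs$ and the coordinates in $T$, and fix $M$. The summands of $\mathcal E(v)$ lie in $[0,\ip{x_a}v^2/2]$. For each $v\in\mathcal U$ with $\nm v\le M\delta$, Bernstein's inequality gives
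\[
\Prob\big(|\mathcal E(v)-\E\mathcal E(v)|>\epsilon\delta^2\big)\le2e^{-c(\epsilon,M)m}.
\]
Since $|\phi'''|\le1$, we have $\E\mathcal E(v)=\nm v_H^2/2+O(\nm v^3)$. Since $\phi''\le1$, for $v,v'\in\mathcal U$ we have
\[
|\mathcal E(v)-\mathcal E(v')|\le\widehat\lambda\,(\nm v+\nm{v'})\nm{v-v'}.
\]
Here $\widehat\lambda$ is the largest eigenvalue of the empirical second moment matrix on $\mathcal U$. It is $O_P(1)$ because $\dim\mathcal U=o(m)$ \cite[Section 4.7]{ver}. An $\epsilon\delta$-net of the ball of radius $M\delta$ in $\mathcal U$ has $e^{O(s)}=e^{o(m)}$ points. Thus, uniformly on this ball,
\[
\ell(\bs+v)-\ell(\bs)=-\ip\zeta v+\tfrac12\nm v_H^2+o_P(\delta^2).
\]
Among vectors $\bs+v$ supported on $T$, the quadratic on the right is minimized at $b^\circ=b_T+H_T^{-1}\zeta$. This point is within $O_P(\delta)$ of $\bs$. On the sphere of radius $\epsilon\delta$ about $b^\circ$, the quadratic exceeds its minimum by at least $\kappa_1\epsilon^2\delta^2/2$. By convexity, with probability tending to one all minimizers of $\ell$ supported on $T$ lie inside that sphere. This proves \eqref{eq:expand}, with or without the constraint $2\mathcal K$.

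For (a), orthogonality gives $\nm{b^\circ-\bs}_H^2=A(T)+\zeta^TH_T^{-1}\zeta$. The last term is the squared norm of an average of $m$ independent centered isotropic vectors in $\R^{T}$, whose coordinates have bounded fourth moments. It has mean $|T|/m$ and variance at most $C|T|^2/m^3+2|T|/m^2=o(\delta^4)$.

For (b), consider an average of $m\ge d$ independent centered vectors whose marginals in unit directions have bounded subexponential norm. By Bernstein's inequality it is $Cm^{-1/2}$-light, and its expected squared norm is at most $Cd^2/m$. Up to constants, both properties are preserved by bounded linear maps and by adding two such vectors. They hold for $\zeta$, which proves the claim for the fit.

Given the first batch, the score has mean $-H(\bh(T)-\bs)+O(\nm{\bh(T)-\bs}^2)$. Let $\zeta'$ be its deviation from this mean, multiplied by the indicator of $\nm{\bh(T)-\bs}\le1$. Conditionally, $\zeta'$ is an average of the kind just described. By \eqref{eq:expand}, the score equals
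\[
H(\bs-b_T)+\big(\zeta'-HH_T^{-1}\zeta\big)+o_P(\delta).\qedhere
\]
\end{proof}

Part (a) with $T=S^*$ and $m=n$ proves the claim about the oracle. The lemma holds along arbitrary sequences, so we may also apply it conditionally to sets chosen from earlier batches. Since $d^{3/2}/n=o(\delta^2)$, Theorem \ref{thm:screen} shows that the screening mask of two independent fits, or of two independent scores, satisfies
\begin{equation}\label{eq:scr}
\ip{\one-\wh}{\mu^2}^{1/2}\le\nm{\mu_{(S^*)^c}}+o_P(\delta).
\end{equation}

We now define the estimator. Assume $\eta<1/2$. Step 1 uses a fraction $\eta/2$ of the sample. Steps 2 and 3 share another fraction $\eta/2$, and Step 4 uses the rest. Below, $C$ does not depend on $\eta$, and bounds hold with probability tending to one.

\medskip\noindent\textbf{1. A pilot support.}
Run \eqref{eq:alg} for $\lceil\log_2(n(L+\nm{\mathbf y}))\rceil$ iterations, where $\mathbf y$ is the vector of responses in the batch. We have $\nm\bs\le L+\nm{\mathbf y}$; in the linear case this follows from $\E y^2\ge\nm\bs^2/L^2$ and Chebyshev's inequality. By Theorem \ref{thm:rate}, the output has squared error at most $C\delta^2/\eta$. Let $T_0$ index its $s$ largest entries in absolute value. As $\bs$ is $s$-sparse, restricting to $T_0$ at most doubles the error. So $A(T_0)\le C\delta^2/\eta$.

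\medskip\noindent\textbf{2. Growing the support.}
This step follows the analysis of fully corrective greedy selection \cite{ssz}. Let $c_0=\kappa_1/(2\kappa_2)$. Given $T=T_j$, compute the screening mask $\wh$ of two independent scores. Set $N=\{e:\wh_e\ge c_0\}$ and $T_{j+1}=T\cup N$. Note that $|N|\le s/c_0$.

Let $v=\bs-b_T$ and $\mu=Hv$. Then $\mu_T=0$ and $v$ is supported on $T\cup S^*$, so $A(T)=\ip\mu v=\ip{\mu_{S^*}}v$. Hence
\[
\nm{\mu_{S^*}}^2\ge\kappa_1A(T),\qquad\nm\mu^2\le\kappa_2A(T)=O(\delta^2).
\]
Squaring \eqref{eq:scr} gives $\ip\wh{\mu^2}\ge\nm{\mu_{S^*}}^2-o_P(\delta^2)$. Therefore
\[
\nm{\mu_N}^2\ge\ip\wh{\mu^2}-c_0\nm\mu^2\ge\tfrac12\kappa_1A(T)-o_P(\delta^2).
\]
The vector $b_T+\mu_N/\kappa_2$ is supported on $T_{j+1}$, so
\[
A(T_{j+1})\le\nm{v-\mu_N/\kappa_2}_H^2\le A(T_j)-\nm{\mu_N}^2/\kappa_2\le(1-c_0)A(T_j)+o_P(\delta^2).
\]
After a number $J$ of rounds depending only on $L$ and $\eta$, we have $A(T_J)\le\eta^2\delta^2$ and $|T_J|\le(1+J/c_0)s$.

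\medskip\noindent\textbf{3. Pruning the support.}
Compute the screening mask $\wh$ of two independent fits on $T_J$. Let $\widehat S=\{e:\wh_e\ge1-\eta\}$, so that $|\widehat S|\le s/(1-\eta)$. Here $\mu=b_{T_J}$ and $\nm{\mu_{(S^*)^c}}^2\le\nm{\mu-\bs}^2\le C\eta^2\delta^2$. By \eqref{eq:scr},
\[
\nm{\mu_{\widehat S^c}}^2\le\eta^{-1}\ip{\one-\wh}{\mu^2}\le C\eta\delta^2 .
\]
Hence $A(\widehat S)\le\kappa_2\nm{\mu_{\widehat S}-\bs}^2\le C\eta\delta^2$.

\medskip\noindent\textbf{4. Refitting.}
Return the fit on $\widehat S$ from the remaining $m\ge(1-\eta)n$ observations. By Lemma \ref{lem:fit}(a), its loss is at most $\{(1-\eta)^{-2}+C\eta+o_P(1)\}\delta^2$. Replacing $\eta$ by a small multiple of itself proves the theorem. \qed

\section{Proofs for Section \ref{s:hard}}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Suppose that along a subsequence the worst case risk is at most $\rho dq$. Here $\rho\ge1$ is constant in case (a), and $\rho=o(\log d)$ in case (b). Put $\mu=\sqrt{480\rho}$, $K=\lfloor d/(2q)\rfloor$ and $N=d-(K-1)q$. For large $d$ we have $K\ge d/(3q)$ and $d/2\le N\le d$. Thin the subsequence so that $N$ is increasing. We will use $\bh$ to find the planted clique $Q_1$ of $G\sim G(N,p,q)$.

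\emph{Change of measure.} Let $P_0=N(0,1)$. In case (a), let $P_1$ be uniform on $[\mu-\sqrt3,\mu+\sqrt3]$. Then $pP_1\le P_0$ for some constant $p\le1/2$. In case (b), let $P_1$ be $N(\mu,1)$ conditioned to be at most $\mu+3\sqrt{\log d}$. Then $pP_1\le P_0$ for
\[
p=\tfrac12\exp\big(-\mu^2/2-3\mu\sqrt{\log d}\big)=N^{-o(1)} .
\]
Independently replace each edge of $G$ by a draw from $P_1$, and each non-edge by a draw from $(P_0-pP_1)/(1-p)$. The latter law can be sampled by rejection from $P_0$, with acceptance probability at least $1/2$. Given $Q_1$, the entries are independent, with law $P_1$ inside $Q_1$ and $P_0$ elsewhere.

\emph{Additional blocks.} Add $K-1$ disjoint groups $Q_2,\dots,Q_K$ of $q$ new nodes. Draw the entries inside these groups from $P_1$, and all other new entries from $P_0$. Relabel the $d$ nodes uniformly at random and call the result $Y$. Let $\bs\in\Theta_q$ equal $\mu$ inside the $K$ groups and zero elsewhere.

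In case (a), $Y$ follows the stated model given the groups. In case (b) it does so up to total variation distance $Dd^{-9/2}=o(1)$. We may therefore bound probabilities under the exact model, at a cost of $o(1)$. The groups are exchangeable, and the law of $Y$ depends on them only through $\bs$. So, given $(\bs,Y,\bh)$, the group $Q_1$ is uniform among the $K$ blocks.

\emph{Decoding.} Call a pair $e$ misclassified if exactly one of $\bh_e>\mu/2$ and $\bs_e=\mu$ holds. Each such pair contributes at least $\mu^2/4$ to the squared error. Let $m_i$ count the misclassified pairs containing node $i$. By exchangeability,
\[
\E\sum_{i\in Q_1}m_i\le\frac{8\rho dq}{\mu^2K}\le\frac{q^2}{20}.
\]
Thus, with probability at least $1/2-o(1)$, some $i\in Q_1$ has $m_i\le q/10$.

For each original node $i$, let $U_i$ consist of $i$ and the original nodes $j$ with $\bh_{(ij)}>\mu/2$. For the node just found, $|U_i\triangle Q_1|\le q/10$. So in $G$, every node of $Q_1$ has at least $0.9q-1$ neighbors in $U_i$. With probability at least $1-Ne^{-cq}$, every other node has at most $0.6q$ neighbors in $Q_1$, and hence at most $0.7q$ in $U_i$. On these events, $Q_1$ is exactly the set of nodes with at least $3q/4$ neighbors in $U_i$.

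Try every $i$, and output such a set if it is a clique of size $q$. The planted clique is the only one of that size with probability tending to one. This algorithm succeeds with probability at least $1/2-o(1)$ along the subsequence, contradicting $\mathrm{PC}(p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quasi}]
For a set $Q$ of nodes, let $E(Q)$ be its set of pairs. Let $\V$ consist of the $w\in[0,1]^D$ for which there are $\lambda_Q\ge0$ with
\[
w\le\sum_{|Q|=k}\lambda_Q\one_{E(Q)},\qquad\binom k2\sum_Q\lambda_Q\le2dq .
\]
Maximizing a linear function over $\V$ is a linear program of size $d^{O(k)}$.

We check that $\V$ contains the block support indicator of any partition with blocks of at most $q$ nodes. A block of $b\ge k$ nodes is represented by equal weights on its $k$-subsets, at cost $\binom b2\le bq/2$. The smaller blocks can be packed greedily into at most $2d/k+1\le3d/k$ sets of $k$ nodes. Giving each of these weight one costs at most $3dk/2$. The total cost is at most $2dq$.

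By \eqref{eq:mask},
\[
\nm{\T(Y)-\bs}^2\le9\nm\xi_*^2\le18dq\binom k2^{-1}\max_{|Q|=k}\nm{\xi_{E(Q)}}^2 .
\]
A net of each unit sphere and a union bound over $Q$ show that the maximum has expectation at most $C(k^2+k\log d)$.
\end{proof}

\end{document}
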